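\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Par}{Par}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title[Cores of random partitions and intersections of blocks]
{The joint distribution of the cores of a random partition and intersections of blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}


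\begin{abstract}
Let $\lambda$ be a uniformly random partition of $n$. We study the $p$-cores of $\lambda$, that is, the $p$-blocks of a random irreducible character of $S_n$, for all primes $p\le Q$ at once. We first prove that there is a sharp threshold for their asymptotic independence at $Q=\frac54\log n$, and we find the profile of the transition. We then prove that independence survives on the logarithmic scale as far as $Q=n^{1/4}/(\log n)^8$, which gives the size of a typical intersection of blocks in this range. The proof uses the reverse Minkowski theorem, Dobrowolski's bound for the Mahler measure and the Cauchy identities. Lastly, we show that this range is optimal up to the logarithmic factor: the blocks start to determine the character at $Q=n^{1/4+o(1)}$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\Par_n$ be the set of partitions of $n$, which labels the irreducible characters of $S_n$. For a prime $p$, two characters lie in the same $p$-block exactly when their partitions have the same $p$-core~\cite{JK}. The definitions we need are in Section~\ref{sec:prelim}. For one fixed modulus, the core of a uniformly random partition is well understood. Lulov and Pittel~\cite{LP}, and by another method Ayyer and Sinha~\cite{AS}, showed that its size divided by $\sqrt n$ has a gamma limit law. There are analogues for the Plancherel measure~\cite{Ros} and for partitions in a rectangle~\cite{AS2}.

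Each prime divides the characters into blocks in its own way, and it is natural to ask how these divisions interact. Navarro and Willems~\cite{NW} asked when a $p$-block can equal a $q$-block, and Olsson and Stanton~\cite{OS} determined when one block of $S_n$ contains another. Bessenrodt, Malle and Olsson~\cite{BMO} asked for sets of primes whose blocks separate the characters. When the size of the partition is left free, cores for coprime moduli can be prescribed independently; see Seethalakshmi and Spallone~\cite{SS}. Here we fix the size, let the number of primes grow with it, and ask what happens for a typical character.

Let $\cP=\cP_n$ be a nonempty finite set of primes. We attach to it the quantities
\begin{equation}\label{def-DH}
\Pi=\prod_{p\in\cP}p,\qquad D=\sum_{p\in\cP}(p-1),\qquad
H=\sum_{p\in\cP}\frac{p-1}{2}\log\frac{\sqrt n}{p}.
\end{equation}
Let $\lambda$ be uniform in $\Par_n$, and let $d_n(\cP)$ be the total variation distance between the joint law of $(\core_p(\lambda))_{p\in\cP}$ and the product of its marginals. For $u>0$, let $\delta(u)$ be the total variation distance between a standard Gaussian reduced modulo $u$ and the uniform law on $\R/u\Z$. The function $\delta$ is continuous and positive, with $\delta(0+)=0$ and $\delta(\infty)=1$.

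\begin{theorem}\label{thm:indep}
Suppose that $\max\cP=n^{o(1)}$. Then
\[
d_n(\cP)=\delta\left(\frac{\Pi}{\sigma_n}\right)+o(1),\qquad\text{where}\quad
\sigma_n^2=\frac{16\sqrt6}{5\pi}\,n^{5/2}.
\]
In particular, the cores are asymptotically independent if and only if $\Pi=o(n^{5/4})$.
\end{theorem}

Let $\cP(Q)$ be the set of all primes up to $Q$. Since $d_n$ is monotone in $\cP$, the prime number theorem gives the following.

\begin{cor}\label{cor:threshold}
Fix $\epsilon>0$. Then $d_n(\cP(Q))$ tends to $0$ if $Q\le(\frac54-\epsilon)\log n$, and to $1$ if $Q\ge(\frac54+\epsilon)\log n$.
\end{cor}

\begin{rem}
The dependence comes from the central character of $\lambda$ on the class of transpositions. This is the sum of the contents of $\lambda$, an integer of typical size $\sigma_n$. The $p$-block determines it modulo $p$, so the blocks together determine it modulo $\Pi$. Theorem~\ref{thm:indep} says that this one integer accounts for all of $d_n(\cP)$. For fixed $\cP$, it also shows that the gamma variables of~\cite{LP,AS} belonging to different primes are independent.
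\end{rem}

Theorem~\ref{thm:indep} is proved in Section~\ref{sec:distrib}.

Past the threshold, more and more central characters constrain the cores. Our second main result shows that the total cost of all constraints stays of lower order for a very long time. Let
\[
\cB_\cP(\lambda)=\{\nu\in\Par_n \mid \core_p(\nu)=\core_p(\lambda)\text{ for all }p\in\cP\}
\]
be the intersection of the blocks that contain $\lambda$. By \emph{almost all} we mean all but $o(|\Par_n|)$ partitions.

\begin{theorem}\label{thm:size}
Suppose that $\max\cP\le n^{1/4}/(\log n)^8$ and $D\to\infty$. Then
\[
\frac{|\cB_\cP(\lambda)|}{|\Par_n|}\le e^{-(1+o(1))H}
\]
uniformly for all $\lambda\in\Par_n$, and for almost all $\lambda$ the left side equals $e^{-(1+o(1))H}$.
\end{theorem}

A typical $p$-block contains a proportion $(p/\sqrt n)^{(1+o(1))(p-1)/2}$ of the characters, so $e^{-H}$ is the value that independence would predict. For example, if $\cP=\cP(Q)$ and $Q=n^\alpha$ with $0<\alpha<1/4$, then $H\sim(1-2\alpha)Q^2/(8\alpha)$.

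\begin{rem}
The upper bound is an estimate for the probability that a random polynomial of degree about $\sqrt n$ lies in a given class modulo a product of cyclotomic polynomials of total degree $D$. The usual argument of Hal\'asz type~\cite{Hal} uses only linear independence, and gives $(CD/\sqrt n)^{D/2}$; see Lemma~\ref{lem:fourier} with $M=D$. For $Q=n^\alpha$ this misses a constant factor in the exponent. At the end of our range it misses a factor of order $\log n/\log\log n$.
\end{rem}

Our last result, which is elementary, shows that the exponent $1/4$ cannot be raised.

\begin{theorem}\label{thm:sep}
Fix $\epsilon>0$ and let $\cP=\cP(Q)$.
\begin{enumerate}
\item If $Q\le(2-\epsilon)(2\pi^2n/3)^{1/4}$, then $|\cB_\cP(\lambda)|\ge e^{c\sqrt n}$ for almost all $\lambda$, where $c>0$ depends on $\epsilon$.
\item If $Q\ge n^{1/4}\log n$, then $\cB_\cP(\lambda)=\{\lambda\}$ for almost all $\lambda$.
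\end{enumerate}
\end{theorem}

We expect that the constant $2$ in the first part marks the true threshold for separation, but we have not proved this. Theorems~\ref{thm:size} and~\ref{thm:sep} are proved in Section~\ref{sec:size}. Before the proofs, we recall the abacus in Section~\ref{sec:abacus}, a model with independent beads in Section~\ref{sec:model}, and the results we quote on lattices and polynomials in Section~\ref{sec:lattices}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n$ is large and
\[
L=\frac{\sqrt{6n}}{\pi}.
\]
We write $\Phi_a$ for the $a$'th cyclotomic polynomial and put $G=\prod_{p\in\cP}\Phi_p$. Thus $\deg G=D$ and $G(1)=\Pi$. The notation $A\ll B$ means $A=O(B)$.

\subsection{Abaci and cores}\label{sec:abacus}

The abacus of a partition $\lambda$ has beads at the integers $\lambda_i-i$, $i\ge1$. We subtract the abacus of the empty partition and record the result as a Laurent polynomial
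\[
f_\lambda(z)=\sum_{i\ge1}\left(z^{\lambda_i-i}-z^{-i}\right)=\sum_{x\in\Z}\xi_xz^x.
\]
This is a bijection from partitions onto the finitely supported sequences with sum zero that have $\xi_x\in\{0,1\}$ for $x\ge0$ and $\xi_x\in\{0,-1\}$ for $x<0$. We always write $y=x+\frac12$. Adding a cell of content $x+1$ moves a bead from $x$ to $x+1$. Hence, if $\kappa(\lambda)$ is the sum of the contents of $\lambda$,
\begin{equation}\label{moments}
\sum_x\xi_x=0,\qquad \sum_x\xi_x\,y=|\lambda|,\qquad \sum_x\xi_x\,\frac{y^2}{2}=\kappa(\lambda).
\end{equation}

The \emph{$p$-charge} of a Laurent polynomial $\sum\xi_xz^x$ is the vector $b_p\in\Z^p$ with entries $b_{p,a}=\sum_{x\equiv a\ (\mathrm{mod}\ p)}\xi_x$. The $p$-core of $\lambda$ is obtained by moving beads from $x$ to $x-p$ for as long as possible. The entries of the $p$-charge of $f_\lambda$ are the positions at which the $p$ runners are then justified, so the core and the charge determine each other~\cite{GKS,AS}. The charge is just the residue of $f_\lambda$ modulo $z^p-1$. As $f_\lambda(1)=0$, we conclude that, for $\lambda,\nu\in\Par_n$,
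\begin{equation}\label{divisible}
\nu\in\cB_\cP(\lambda)\quad\Longleftrightarrow\quad G\text{ divides }f_\lambda-f_\nu .
\end{equation}

\begin{example}
For $\lambda=(4,2,1)$ we have $f_\lambda=z^3+1-z^{-1}-z^{-3}$ and $\kappa(\lambda)=3$. The $3$-charge is $(1,0,-1)$. This is also the $3$-charge of $f_{(1)}=1-z^{-1}$, and indeed $\core_3(\lambda)=(1)$.
\end{example}

\subsection{Independent beads}\label{sec:model}

We use the abacus version of Fristedt's conditioning device~\cite{Fri}. Under $\PP$, let the $\xi_x$ be independent, with the ranges given above, and with
\[
\PP(\xi_x\ne0)=\frac{1}{1+e^{|y|/L}}.
\]
Let $\mathcal E$ be the event that $\sum\xi_x=0$ and $\sum\xi_xy=n$.

\begin{prop}\label{prop:model}
Conditionally on $\mathcal E$, the sequence $\xi$ encodes a uniform element of $\Par_n$. Moreover $\PP(\mathcal E)\gg1/n$.
\end{prop}

\begin{proof}
A sequence has probability $Z^{-1}\exp(-\sum\xi_xy/L)$, which gives the first claim. Comparison with an integral gives
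\[
\log Z=\sum_x\log(1+e^{-|y|/L})=\frac{\pi^2L}{6}+O(1).
\]
Also $n/L=\pi^2L/6$, and $|\Par_n|\asymp n^{-1}e^{\pi^2L/3}$ by the Hardy--Ramanujan formula. Hence $\PP(\mathcal E)=|\Par_n|e^{-n/L}/Z\asymp1/n$.
\end{proof}

The mean $\EE\xi_x$ is an odd function of $y$ with bounded total variation. For $0\le x<L$, the variance of $\xi_x$ exceeds $1/6$. We will often use that if $\xi$ takes two consecutive integer values and has variance $w\ge1/8$, then
\begin{equation}\label{char}
|\EE e^{2\pi i\theta\xi}|=(1-4w\sin^2\pi\theta)^{1/2}\le e^{-\dist(\theta,\Z)^2}.
\end{equation}

\subsection{Lattices and Mahler measure}\label{sec:lattices}

For a lattice $\Gamma$ in a Euclidean space, $\det\Gamma$ is the volume of a fundamental domain in its span, $\Gamma^*$ is its dual, and
\[
\rho_s(\Gamma)=\sum_{f\in\Gamma}e^{-\pi|f|^2/s^2}.
\]
The zero lattice has determinant $1$. A sublattice $A$ is \emph{primitive} if $\Gamma/A$ is torsion-free, and we then identify $\Gamma/A$ with the projection of $\Gamma$ orthogonal to $A$. The following facts are standard; see \cite[Section~2]{RS}.

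\begin{prop}\label{prop:lattice}
Let $\Gamma$ be a lattice of rank $r$.
\begin{enumerate}
\item $\rho_s(\Gamma)=s^r\rho_{1/s}(\Gamma^*)/\det\Gamma$. Consequently $\rho_{as}(\Gamma)\le a^r\rho_s(\Gamma)$ for $a\ge1$.
\item $\rho_s(\Gamma)\le\rho_s(A)\rho_s(\Gamma/A)$ for every primitive sublattice $A$.
\item $\det(A+B)\det(A\cap B)\le\det A\,\det B$ for all sublattices $A,B$.
\end{enumerate}
\end{prop}

\begin{theorem}[Regev and Stephens-Davidowitz~\cite{RS}]\label{thm:RS}
Let $\Gamma$ be a lattice of rank $r\ge1$, all of whose sublattices have determinant at least $1$. Then $\rho_{1/\tau}(\Gamma)\le3/2$ for $\tau\ge10(\log r+2)$.
\end{theorem}

The logarithmic Mahler measure of a nonzero polynomial $g$ is $\mathfrak m(g)=\int_0^1\log|g(e^{2\pi iu})|\,du$. It is additive, it is nonnegative for monic $g$, and $e^{\mathfrak m(g)}$ is at most the Euclidean norm of the coefficient vector of $g$.

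\begin{theorem}[Dobrowolski~\cite{Dob}]\label{thm:Dob}
There is an absolute constant $c>0$ with the following property. If a nonzero $g\in\Z[z]$ has degree at most $m$, where $m\ge3$, and is not $\pm z^j$ times a product of cyclotomic polynomials, then $\mathfrak m(g)\ge c/(\log m)^3$.
\end{theorem}

\section{Joint distribution of the cores}\label{sec:distrib}

In this section we prove Theorem~\ref{thm:indep} by means of a local limit theorem for the charges together with $\kappa$. The Fourier method in growing dimension is familiar, for instance from~\cite{KLP}. The step specific to our problem is Lemma~\ref{lem:arcs}.

Until the last paragraph of the section, we assume that
\[
\max\cP=n^{o(1)}\qquad\text{and}\qquad\Pi\le n^{1.3}.
\]
Then $D=L^{o(1)}$. Since $|\cP|!\le\Pi$, we also have $2^{|\cP|}=L^{o(1)}$. In this section only, we set $\xi_x=0$ whenever $|y|>L^{1.01}$. By Proposition~\ref{prop:model}, this changes the conditional law given $\mathcal E$ by $O(L^{-10})$ in total variation. Let $w_x$ be the variance of $\xi_x$. Inside the window it equals $\psi(y/L)$, where $\psi(u)=e^u/(1+e^u)^2$.

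\subsection{A space of test functions}

Let $V$ be the space of real functions on $\Z$ of the form
\[
\eta=q+\sum_{p\in\cP}u_p,\qquad q=\alpha_0+\alpha_1\frac yL+\alpha_2\frac{y^2}{L^2},
\]
where $u_p$ has period $p$ and mean zero. If $T$ is the shift, $V$ is the solution space of the recurrence $(T-1)^3G(T)\eta=0$. The extreme coefficients of this recurrence are $\pm1$. So a solution may be prescribed freely at $D+3$ consecutive points, and it is integer-valued if it is so at these points. The integer-valued solutions form a lattice $V_\Z$ in $V$. The dual lattice $\cL\subset V^*$ consists of the functionals $\eta\mapsto\sum f_x\eta(x)$ with $\sum f_xz^x\in\Z[z^{\pm1}]$.

We study the random element $X$ of $\cL$, and its approximate mean $X_0\in V^*$, given by
\[
X(\eta)=\sum_x\xi_x\eta(x),\qquad X_0(\eta)=\frac{n\alpha_1}{L}.
\]
We give $V$ the norm $\|\eta\|^2=\sum w_x\eta(x)^2$, and $V^*$ the dual norm.

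\begin{lem}\label{lem:norm}
For $\eta\in V$ the following hold.
\begin{enumerate}
\item We have $\sum_{0\le x<L}\eta(x)^2\asymp\|\eta\|^2$ and
\[
\|\eta\|^2=\left(1+O(L^{-1/2})\right)\Bigg(\|q\|^2+\sum_{p\in\cP}\frac Lp\sum_{a=0}^{p-1}u_p(a)^2\Bigg).
\]
\item $|\eta(x)|\le L^{-0.47}\|\eta\|$ for $|y|\le L^{1.01}$.
\item $|\EE X(\eta)-X_0(\eta)|\le L^{-0.47}\|\eta\|$.
\end{enumerate}
\end{lem}

\begin{proof}
Normalize $\eta$ so that the large bracket in (1) equals $1$. Riemann sums show that $\|q\|^2$ and $\sum_{0\le x<L}q^2$ are both of order $L\sum\alpha_i^2$. Thus $\alpha_i\ll L^{-1/2}$ and $|u_p|\le L^{-1/2+o(1)}$.

If $u$ has period $R$ and mean zero, and $\phi$ is finitely supported, then summation by parts bounds $|\sum\phi u|$ by $R\max|u|$ times the total variation of $\phi$. We apply this to $\phi=wq$ and $u=u_p$. We also apply it to $\phi=w$, with $u=u_pu_{p'}$ for $p\ne p'$, and with $u$ equal to $u_p^2$ minus its mean. There are $L^{o(1)}$ such sums, each at most $L^{-1+o(1)}$. Since $\sum w_x=L+O(1)$, this proves the formula in (1). The same computation with the indicator of $[0,L)$ in place of $w$ proves the rest of (1). Part (2) follows from the bounds on $\alpha_i$ and $u_p$.

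For (3), oddness gives $\EE X(1)=\EE X(y^2)=0$, and comparison with an integral gives $\EE X(y)=\pi^2L^2/6+O(L)=n+O(L)$. The periodic parts are handled by taking $\phi(x)=\EE\xi_x$.
\end{proof}

\begin{lem}\label{lem:arcs}
Suppose that $\theta\in V$ and $\sum_{0\le x<L}\dist(\theta(x),\Z)^2\le L^{0.01}$. Then $\theta\in\eta+V_\Z$ for some $\eta\in V$ with $\|\eta\|\le L^{0.01}$.
\end{lem}

\begin{proof}
Put $\epsilon=L^{-0.01}$. At most $L^{0.03}$ points of $[0,L)$ have $\dist(\theta(x),\Z)>\epsilon$. So there is an interval $I\subset[0,L)$ of length at least $L^{0.96}$ on which $\theta\equiv\eta\pmod1$ for a function $\eta$ with $|\eta|\le\epsilon$. The operator
\[
(T-1)^3\prod_{p\in\cP}(T^p-1)=(T-1)^{|\cP|+3}G(T)
\]
annihilates $\theta$, and the absolute values of its coefficients sum to at most $2^{|\cP|+3}<1/\epsilon$. Applied to $\eta$ it therefore gives integers of absolute value less than $1$, that is, zero. Hence $\eta$ extends to $\Z$ as $q+\sum u_p$, with the $u_p$ as before and $q$ a polynomial of degree $j\le|\cP|+2$.

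We claim that $j\le2$. The operator $G(T)/\Pi$ is an average of the shifts by $0,\dots,D$, and it annihilates every $u_p$. So $\tilde q=G(T)q/\Pi$ is bounded by $\epsilon$ on the interval $I'$ obtained by removing the last $D$ points of $I$. It has the same leading coefficient $\alpha$ as $q$. Its $j$'th difference with step $h=\lfloor L^{0.95}\rfloor$ gives $j!\,|\alpha|h^j\le2^j$. If $j\ge3$, then $(T-1)^jG(T)$ annihilates $\theta$, so $(T-1)^jG(T)\eta=\Pi\,j!\,\alpha$ is a nonzero integer. Then $\Pi\ge(h/2)^3\gg L^{2.85}$, contrary to $\Pi\ll L^{2.6}$. This proves the claim. Thus $\eta\in V$, and $\theta-\eta\in V_\Z$ because it is integer-valued on $I$.

It remains to bound $\eta$ on all of $[0,L)$. As the quadratic $\tilde q$ is bounded on $I'$, we have $q''=\tilde q''\ll L^{-1.9}$, and $\tilde q'\ll L^{-0.95}$ on $I'$. Therefore $q'\ll L^{-0.9}$ on $[0,L]$. It follows that $|q|\le2\epsilon$ and $|\sum u_p|\le3\epsilon$ on $I'$. Let $U=\max_{p,a}|u_p(a)|$. The average of $\sum_{p'}u_{p'}$ over the points $x\equiv a\pmod p$ of $I'$ is $u_p(a)+O(UL^{-0.9})$. Hence $U\le4\epsilon$, and $\sum u_p=o(1)$ uniformly on $\Z$.

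If $|q|$ reached $1/4$ on $[0,L)$, there would be $\gg L^{0.9}$ integers in this interval with $1/8\le|q|\le1/4$. This contradicts the hypothesis. So $|\eta(x)|=\dist(\theta(x),\Z)$ on $[0,L)$, and $\|\eta\|^2\ll L^{0.01}$ by Lemma~\ref{lem:norm}(1).
\end{proof}

\subsection{The local limit theorem}

\begin{prop}\label{prop:llt}
There is a number $C>0$, depending on $n$ and $\cP$, such that
\[
\PP(X=Y)=\left(1+O(L^{-1/3})\right)C\,e^{-\|Y-X_0\|^2/2}
\]
for all $Y\in\cL$ with $\|Y-X_0\|\le L^{0.01}$. Moreover $\PP(\|X-X_0\|>L^{0.002})\ll L^{-10}$.
\end{prop}

\begin{proof}
Write $(\cdot,\cdot)$ for the inner product of $V$, extended bilinearly to complex functions. For small complex $u$ we have $\log\EE e^{u\xi_x}=u\EE\xi_x+w_xu^2/2+O(w_x|u|^3)$. By Lemma~\ref{lem:norm}, it follows that
\begin{equation}\label{mgf}
\EE e^{X(\zeta)}=\exp\left(X_0(\zeta)+\tfrac12(\zeta,\zeta)+O(L^{-0.4})\right)
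\end{equation}
whenever the real and imaginary parts of $\zeta$ lie in $V$ and have norm $O(L^{0.01})$. The second assertion follows from Chernoff's bound, applied to each of the $L^{o(1)}$ vectors of an orthonormal basis of $V$.

For the first, write $Y-X_0=(h,\cdot)$ with $h\in V$. With the Haar probability measure on $V/V_\Z$,
\begin{equation}\label{inversion}
\PP(X=Y)=\int_{V/V_\Z}\EE\,e^{(X-Y)(h+2\pi i\theta)}\,d\theta .
\end{equation}
By Lemma~\ref{lem:norm}(2), the ball $\mathfrak M=\{\|\theta\|\le L^{0.01}\}$ embeds in $V/V_\Z$. On this ball, \eqref{mgf} shows that the integrand is
\[
\left(1+O(L^{-0.4})\right)e^{-\|h\|^2/2}e^{-2\pi^2\|\theta\|^2}.
\]
We take $C=\int_{\mathfrak M}e^{-2\pi^2\|\theta\|^2}d\theta$.

After tilting by $e^{X(h)}$, the $\xi_x$ are still independent, and have variance at least $1/8$ for $0\le x<L$. By \eqref{char} and Lemma~\ref{lem:arcs}, the integrand off $\mathfrak M$ is thus at most $2e^{-\|h\|^2/2}\exp(-L^{0.01})$ in absolute value.

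To see that this is negligible, note that \eqref{inversion} also holds with $h=0$ for every $Y\in\cL$. The same estimates then give $\max_Y\PP(X=Y)\le2C+2\exp(-L^{0.01})$. But $X$ is determined by the three sums in \eqref{moments} and the charges, so it takes only $L^{O(D)}$ values. Hence $C\ge\exp(-L^{o(1)})$, which completes the proof.
\end{proof}

We next describe the points of $\cL$ compatible with $\mathcal E$. Let $\mathcal F$ be the set of $f\in\Z[z^{\pm1}]$ with $f(1)=0$ and $f'(1)=n$. For $f\in\mathcal F$ put $\kappa(f)=\sum f_xy^2/2$. Let $\mathcal A_p$ be the set of $p$-charges of elements of $\mathcal F$.

\begin{lem}\label{lem:crt}
There are maps $\kappa_p:\mathcal A_p\to\Z/p\Z$ with the following property. Given $\kappa\in\Z$ and $b_p\in\mathcal A_p$ for $p\in\cP$, there is an $f\in\mathcal F$ with these charges and with $\kappa(f)=\kappa$ if and only if $\kappa\equiv\kappa_p(b_p)\pmod p$ for all $p\in\cP$.
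\end{lem}

\begin{proof}
The elements of $\mathcal F$ are $f=n(z-1)+(z-1)^2g$ with $g\in\Z[z^{\pm1}]$, and $\kappa(f)=n+g(1)$. Knowing $f$ modulo $z^p-1$ is equivalent to knowing $g$ modulo $\Phi_p$. This determines $g(1)$ modulo $p$, and so defines $\kappa_p$. By Euclid's algorithm on the exponents, the ideals $(\Phi_p)$ are pairwise comaximal. So the residues of $g$ can be prescribed independently, and they determine $g$ up to an arbitrary multiple of $G$. Since $G(1)=\Pi$, the possible values of $g(1)$ form a full class modulo $\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
Let $v$ be the squared distance in $V$ from $y^2/2$ to the span of $1$ and $y$. The moments of $\psi$ of order $0$, $2$ and $4$ are $1$, $\pi^2/3$ and $7\pi^4/15$. Therefore
\[
v\sim\frac{L^5}{4}\left(\frac{7\pi^4}{15}-\frac{\pi^4}{9}\right)=\frac{4\pi^4L^5}{45}=\sigma_n^2 .
\]
A point $Y\in\cL$ coming from $\mathcal F$ is determined by $\kappa$ and the charges, and Lemma~\ref{lem:norm}(1) gives
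\[
\|Y-X_0\|^2=\left(1+O(L^{-1/2})\right)\Bigg(\frac{\kappa^2}{v}+\sum_{p\in\cP}\frac{p|b_p|^2}{L}\Bigg).
\]
Let $\gamma_0$ be the probability measure proportional to $e^{-\kappa^2/2v}$ on the integers with $\kappa^2/v\le L^{0.005}$. Let $\gamma_p$ be the probability measure proportional to $e^{-p|b|^2/2L}$ on the $b\in\mathcal A_p$ with $p|b|^2/L\le L^{0.005}$. Propositions~\ref{prop:model} and~\ref{prop:llt} and Lemma~\ref{lem:crt} show that, up to $O(L^{-1/3})$ in total variation, the joint law of $\kappa(\lambda)$ and the charges of $\lambda$ is
\begin{equation}\label{joint}
\gamma_0\otimes\bigotimes_{p\in\cP}\gamma_p\quad\text{conditioned on}\quad \kappa\equiv\kappa_p(b_p)\ (\mathrm{mod}\ p)\text{ for all }p\in\cP.
\end{equation}

We first use this for a single prime $p$. Every class modulo $p$ has $\gamma_0$-measure $(1+O(L^{-1}))/p$. So the law of the $p$-charge of $\lambda$ is within $O(L^{-1/3})$ of $\gamma_p$. Next, adding $(z-1)^2$ to an element of $\mathcal F$ raises $\kappa$ by $1$, and moves $Y$ by at most $4L^{-0.47}$. By Proposition~\ref{prop:llt}, the probabilities that $\kappa(\lambda)$ lies in two consecutive classes modulo $p$ differ by $O(L^{-1/3})$. It follows that under $\gamma_p$, the map $\kappa_p$ takes each value with probability $(1+O(p^2L^{-1/3}))/p$.

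Now return to $\cP$. The product of the marginal laws is within $o(1)$ of $\gamma=\bigotimes_{p\in\cP}\gamma_p$. Let $\kappa_*\in\Z/\Pi\Z$ be the class with residues $\kappa_p(b_p)$. Under $\gamma$ it takes each value with probability $(1+o(1))/\Pi$. The law of the charges in \eqref{joint} is obtained by weighting $\gamma$ with $\gamma_0(\kappa_*+\Pi\Z)$ and normalizing. This leaves the conditional law given $\kappa_*$ unchanged, and turns the law of $\kappa_*$ into $1+o(1)$ times the reduction of $\gamma_0$ modulo $\Pi$. So $d_n(\cP)$ is, up to $o(1)$, the distance between this reduction and the uniform law on $\Z/\Pi\Z$.

Adding an independent uniform variable on $[0,1)$ to both does not change this distance, and it brings $\gamma_0$ within $o(1)$ of the centered Gaussian of variance $\sigma_n^2$. Hence $d_n(\cP)=\delta(\Pi/\sigma_n)+o(1)$.

Lastly, suppose that $\Pi>n^{1.3}$. As $\max\cP=n^{o(1)}$, some subset $\cP'$ has product between $n^{1.29}$ and $n^{1.3}$. Then $d_n(\cP)\ge d_n(\cP')=1-o(1)$, and also $\delta(\Pi/\sigma_n)=1-o(1)$.
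\end{proof}

\section{Sizes of intersections of blocks}\label{sec:size}

The main work in this section is the upper bound in Theorem~\ref{thm:size}. We reduce it to a Gaussian sum over the lattice of multiples of $G$. By the reverse Minkowski theorem, this sum can be large only if the lattice has a dense sublattice. We show that the densest sublattice consists of the multiples of a single polynomial $g$. Dobrowolski's theorem then lets us assume that $g$ is cyclotomic, as it does in the study of factors of random polynomials~\cite{Kon,BV}. The cyclotomic case is a computation with Ramanujan sums.

In Sections~\ref{sec:multiples} and~\ref{sec:det} we assume that $\max\cP\le Q$, where $Q=n^{1/4}/(\log n)^8$. We write $\ell=\log L$. Then
\begin{equation}\label{sizes}
D\le Q^2\ll\frac{L}{\ell^{16}},\qquad H\asymp D\ell\ll\frac{L}{\ell^{15}}.
\end{equation}

\subsection{The lattice of multiples}\label{sec:multiples}

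Identify $\Z^M$ with the integer polynomials of degree less than $M$. For $M\ge D$, the multiples of $G$ form a primitive sublattice $\Gamma_M$ of rank $M-D$. Let $\beta$ be the largest probability under $\PP$ that $\sum\xi_xz^x$ lies in a given class modulo $G$.

\begin{lem}\label{lem:fourier}
Let $M\ge D$ and $B\ge1$ be integers with $BM\le L$, and let $s=\sqrt{B/\pi}$. Then $\beta\le s^{-M}\rho_s(\Gamma_M)$.
\end{lem}

\begin{proof}
View a character of the group $\Z[z^{\pm1}]/(G)$ as a function $\theta:\Z\to\R/\Z$, with $\theta(x)$ its value at $z^x$. Haar measure on the characters is invariant under shifts of $x$. Fourier inversion, \eqref{char} and H\"older's inequality for $B$ consecutive intervals of length $M$ give
\[
\beta\le\int\prod_{0\le x<BM}e^{-\dist(\theta(x),\Z)^2}\,d\theta
\le\int\prod_{0\le x<M}e^{-B\dist(\theta(x),\Z)^2}\,d\theta .
\]
By Poisson summation,
\[
e^{-B\dist(u,\Z)^2}\le\sum_{j\in\Z}e^{-\pi s^2(u+j)^2}=\frac1s\sum_{j\in\Z}e^{-\pi j^2/s^2}e^{2\pi iju}.
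\]
Substitute this and integrate. Only the terms indexed by multiples of $G$ remain.
\end{proof}

We now fix
\[
M_0=\lfloor L/\ell^{10}\rfloor,\qquad B=\lfloor L/(2M_0)\rfloor,\qquad s=\sqrt{B/\pi},\qquad\tau=10(\ell+2).
\]
Then $s\asymp\ell^5$, so $s\ge\tau^4$. For a lattice $A$, put $\Psi(A)=(\tau/s)^{\rk A}\det A$. A lattice $\Gamma$ has only finitely many sublattices of bounded determinant, so $\Psi$ attains its minimum on the sublattices of $\Gamma$. Minimizers are primitive. By Proposition~\ref{prop:lattice}(3),
\begin{equation}\label{submod}
\Psi(A_1+A_2)\Psi(A_1\cap A_2)\le\Psi(A_1)\Psi(A_2).
\end{equation}
So a sum of minimizers is a minimizer, and there is a largest one, which we call $\Gamma'$. It is a term of the canonical filtration of Stuhler~\cite{Stu}, which is also used in~\cite{RS}.

This construction is monotone: if $A\subset\Gamma$, then $A'\subset\Gamma'$. Indeed $\Psi(A'\cap\Gamma')\ge\Psi(A')$, so \eqref{submod} gives $\Psi(A'+\Gamma')\le\Psi(\Gamma')$.

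\begin{lem}\label{lem:dense}
Let $M_0\le M\le2M_0$, and let $k(M)$ be the rank of $\Gamma_M/\Gamma_M'$. Then $\beta\le3s^{-k(M)/2}/\det\Gamma_M'$.
\end{lem}

\begin{proof}
Write $\Gamma=\Gamma_M$, $k=k(M)$ and $r=\rk\Gamma'=M-D-k$. A sublattice of $\Gamma/\Gamma'$ of rank $j$ has the form $A/\Gamma'$. By minimality its determinant $\det A/\det\Gamma'$ is at least $(s/\tau)^j$. After rescaling, Theorem~\ref{thm:RS} gives $\rho_{s/\tau^2}(\Gamma/\Gamma')\le3/2$. Hence $\rho_s(\Gamma/\Gamma')\le\frac32\tau^{2k}$.

A primitive sublattice of $(\Gamma')^*$ of rank $j$ has the form $(\Gamma'/A)^*$. Its determinant $\det A/\det\Gamma'$ is at least $(\tau/s)^j$, again by minimality. So $\rho_{1/s}((\Gamma')^*)\le3/2$, and $\rho_s(\Gamma')\le\frac32s^r/\det\Gamma'$.

By Lemma~\ref{lem:fourier} and Proposition~\ref{prop:lattice}(2), $\beta\le\frac94s^{-D-k}\tau^{2k}/\det\Gamma'$. Since $\tau^2\le s^{1/2}$, the lemma follows.
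\end{proof}

For a polynomial $g$, let $\Delta_r(g)$ be the Gram determinant of the coefficient vectors of $g,zg,\dots,z^{r-1}g$.

\begin{prop}\label{prop:ideal}
Either $\beta\le3e^{-H}$, or there are integers $0\le k\le H$ and $r\ge M_0/2$, and a nonzero multiple $g\in\Z[z]$ of $G$ of degree at most $D+k$, such that
\[
\beta\le3s^{-k/2}\Delta_r(g)^{-1/2}.
\]
\end{prop}

\begin{proof}
Sublattices of $\Z^M$ have determinant at least $1$. So if $k(M_0)>H$, Lemma~\ref{lem:dense} gives the first alternative. Suppose that $k(M_0)\le H$. Then $\Gamma'_{M_0}\ne0$ by \eqref{sizes}.

Both $\Gamma_M$ and its isometric copy $z\Gamma_M$ lie in $\Gamma_{M+1}$. By monotonicity,
\[
\Gamma_M'+z\Gamma_M'\subset\Gamma_{M+1}'.
\]
For $M\ge M_0$ the left side has larger rank than $\Gamma_M'$, as one sees from an element of maximal degree. Thus $k(M)$ is nonincreasing, and $k(M+1)=k(M)$ for some $M$ between $M_0$ and $M_0+H$. Fix this $M$, and put $k=k(M)$ and $r=M-D-k\ge M_0/2$.

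Let $W$ be the rational span of $\Gamma_M'$. Then $(W+zW)/W$ has dimension one. Let $W_j$ be the space of $f$ such that $f,zf,\dots,z^jf$ all lie in $W$. It is the kernel of the map $f\mapsto z^jf$ from $W_{j-1}$ to $(W+zW)/W$. Hence $W_{r-1}\ne0$. Choose $g\in W_{r-1}$ with coprime integer coefficients. By Gauss's lemma, $g,zg,\dots,z^{r-1}g$ is a basis of $W\cap\Z^M=\Gamma_M'$. So $G$ divides $g$, we have $\deg g\le M-r=D+k$, and $\det\Gamma_M'=\Delta_r(g)^{1/2}$. Lemma~\ref{lem:dense} now gives the second alternative.
\end{proof}

\subsection{A lower bound for the determinant}\label{sec:det}

The number $\Delta_r(g)$ is the Toeplitz determinant with symbol $|g|^2$. The next lemma is a one-sided form of the strong Szeg\H{o} theorem which needs no assumption on how the roots of $g$ are spaced. It starts from the Schur function expansion of Toeplitz determinants, due to Gessel~\cite{Ges}.

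\begin{lem}\label{lem:szego}
Let $g=\prod_i(z-\omega_i)$ have degree at most $L$, with all $|\omega_i|=1$, and put $g_j=\operatorname{Re}\sum_i\omega_i^j$. Let $a_1,\dots,a_J$ be real, with $J\le L$ and $|a_j|\le L$. For integers $h\ge0$ with $2^h\le J$, put
\[
v_h(z)=\sum_{2^h\le j<2^{h+1},\ j\le J}\frac{a_jz^j}{j},\qquad A_h=\max_{|z|=1}|v_h(z)|.
\]
If $\sum_h2^h(A_h+\ell)\le r/100$, then
\[
\log\Delta_r(g)\ge\sum_{j\le J}\frac{2a_jg_j-a_j^2}{j}-1 .
\]
\end{lem}

\begin{proof}
We use the standard identities for Schur functions in \cite[Chapter~I]{Mac}. The Cauchy--Binet formula and the dual Jacobi--Trudi identity give
\[
\Delta_r(g)=\sum_{\nu:\ \nu_1\le r}|s_\nu(\omega)|^2 .
\]
Let $P(z)=\prod_{i=1}^r(1+t_iz)$ with all $|t_i|<1$, and write $\log P=\sum_{j\ge1}P_jz^j$. The two Cauchy identities read
\[
\sum_{\nu:\ \nu_1\le r}s_\nu(\omega)s_{\nu'}(t)=\prod_iP(\omega_i),\qquad
\sum_\nu|s_{\nu'}(t)|^2=\exp\sum_jj|P_j|^2 .
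\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\log\Delta_r(g)\ge2\sum_i\log|P(\omega_i)|-\sum_jj|P_j|^2 .
\end{equation}

It remains to find $P$ close to $\exp\sum_hv_h$. Let $N_h=\lceil30(A_h+\ell)\rceil$ and
\[
P=\prod_h\sum_{i=0}^{N_h}\frac{v_h^i}{i!}.
\]
Then $P(0)=1$ and $\deg P\le\sum2^{h+1}N_h\le r$. On the disc $|z|\le1+1/L$, the maximum principle gives $|v_h|\le eA_h\le N_h/e^2$. The omitted part of the series for $e^{v_h}$ is thus at most $\sum_{i>N_h}e^{-i}\le e^{-N_h}$, and each factor of $P$ is $e^{v_h}(1+O(L^{-30}))$.

So $P$ has no zero in this disc, and there $\log P=\sum v_h+O(L^{-20})$. By Cauchy's estimate, $P_j=a_j/j+O(L^{-20}(1+1/L)^{-j})$, where $a_j=0$ for $j>J$. Substituting in \eqref{CS} proves the lemma.
\end{proof}

The $j$'th power sum of the roots of $\Phi_a$ is the Ramanujan sum $c_a(j)=\sum_{d\mid(a,j)}d\,\mu(a/d)$. Let $\varphi$ and $\Lambda$ be the functions of Euler and von Mangoldt, and let $\gamma$ now denote Euler's constant. For all $u>0$ we have $\sum_{i\le u}1/i=\log u+\gamma+O(1/u)$. If $\varphi(a)\le L$, then $\sum_{d\mid a}d\ll\varphi(a)\ell$, and so
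\begin{equation}\label{ramanujan}
R_a(u):=\sum_{j\le u}\frac{c_a(j)}{j}=\mathbf 1_{a=1}(\log u+\gamma)-\Lambda(a)+O\left(\frac{\varphi(a)\ell}{u}\right).
\end{equation}

\begin{prop}\label{prop:det}
Let $k$, $r$ and $g$ be as in Proposition~\ref{prop:ideal}. Then
\[
\log\Delta_r(g)\ge2H-4k-O\left(H/\sqrt{\log\ell}\right).
\]
\end{prop}

\begin{proof}
Note that $\deg g\le D+k\le2H$. Factors $\pm z^j$ do not affect $\Delta_r$, so we remove them. Put $K=2\sqrt{H/\log\ell}$, and let $e_a$ be the multiplicity of $\Phi_a$ in $g$. There are three cases.

\smallskip\noindent
\textbf{Case 1}: $g$ is not a product of cyclotomic polynomials.

The distance from $z^jg$ to the span of $g,\dots,z^{j-1}g$ is the norm of the product of $g$ with some monic polynomial. So it is at least $e^{\mathfrak m(g)}$. By Theorem~\ref{thm:Dob},
\[
\log\Delta_r(g)\ge2r\,\mathfrak m(g)\gg L/\ell^{13},
\]
which exceeds $2H$ by \eqref{sizes}.

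\smallskip
In the other two cases, $g=\prod_a\Phi_a^{e_a}$ and $g_j=\sum_ae_ac_a(j)$.

\smallskip\noindent
\textbf{Case 2}: $e_1\ge K$.

Put $J_0=H\ell/K$. Let $a_j=K$ for $J_0<j\le J_0\ell$, and $a_j=0$ for $j\le J_0$. Then $A_h\le K$, so
\[
\sum_h2^h(A_h+\ell)\ll J_0\ell(K+\ell)\ll H\ell^3=o(r),
\]
and Lemma~\ref{lem:szego} applies. Since $\sum e_a\varphi(a)\le2H$, \eqref{ramanujan} gives
\[
\sum_j\frac{a_jg_j}{j}=K\big(e_1\log\ell+O(K)\big),\qquad
\sum_j\frac{a_j^2}{j}=K^2\big(\log\ell+O(1)\big).
\]
Therefore $\log\Delta_r(g)\ge K^2(\log\ell-O(1))\ge2H$.

\smallskip\noindent
\textbf{Case 3}: $e_1<K$.

Put $J=\lfloor M_0/\ell^2\rfloor$, and let $a_j=\sum_{p\in\cP}c_p(j)$ be the power sums of the roots of $G$. For an interval $I\subset[2^h,2^{h+1})$,
\[
\sum_{j\in I}\frac{e^{2\pi iju}}{j}\ll\min\left(1,\frac{1}{2^h\dist(u,\Z)}\right).
\]
The roots of $G$ correspond to points of $\R/\Z$ that are at least $Q^{-2}$ apart. Summing over them gives $A_h\ll1+Q^2\ell/2^h$. Hence $\sum_h2^h(A_h+\ell)\ll J\ell+Q^2\ell^2=o(r)$, and Lemma~\ref{lem:szego} applies again.

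Since $c_p(j)=p\mathbf 1_{p\mid j}-1$, we have
\[
S(a,p):=\sum_{j\le J}\frac{c_a(j)c_p(j)}{j}=\sum_{i\le J/p}\frac{c_a(pi)}{i}-R_a(J).
\]
Here $c_a(pi)=c_a(i)$ if $p\nmid a$, and $c_a(pi)=\varphi(a)c_{a/p}(i)/\varphi(a/p)$ if $p\mid a$. By \eqref{ramanujan}, up to an error $O(p\varphi(a)\ell/J)$,
\[
S(a,p)=
\begin{cases}
-\log p & a=1,\\
0 & a>1,\ p\nmid a,\\
(p-1)(\log(J/p)+\gamma)+\log p & a=p,\\
\Lambda(a)-\varphi(a)\Lambda(a/p)/\varphi(a/p) & a\ne p,\ p\mid a.
\end{cases}
\]
When we sum over $p\in\cP$ and over $a$ with weights $e_a$, the errors contribute $O(DH\ell/J)=O(D)$.

Consider the last line. We have $\Lambda(b)\le\varphi(b)$ for all $b$, and for a given $a$ at most two primes $p$ have $\Lambda(a/p)\ne0$. Also $a\notin\cP$ there, and $\sum_{a\notin\cP}e_a\varphi(a)\le k$. So this line contributes at least $-2k$. The third line is positive, and $e_p\ge1$ for $p\in\cP$. Its sum over $\cP$ is $2H+O(D\log\ell)$. Altogether,
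\begin{align*}
\sum_j\frac{a_jg_j}{j}&\ge2H-e_1\log\Pi-2k-O(D\log\ell),\\
\sum_j\frac{a_j^2}{j}&=2H+O(D\log\ell).
\end{align*}
Lemma~\ref{lem:szego} gives $\log\Delta_r(g)\ge2H-2K\log\Pi-4k-O(D\log\ell)$.

Finally, the primes up to $\sqrt H$ contribute $O(\sqrt H)$ to $\log\Pi$, by Chebyshev's bound. The other primes of $\cP$ contribute at most $\ell\sum_{p\in\cP}p/\sqrt H\ll\sqrt H$. So $K\log\Pi\ll H/\sqrt{\log\ell}$. The term $D\log\ell$ is smaller still, by \eqref{sizes}.
\end{proof}

\subsection{Proofs of the main theorems}

The matching lower bound comes from counting the likely charges.

\begin{lem}\label{lem:count}
There is an absolute constant $C$ such that, if $\max\cP\le n^{1/3}$, then almost all $\lambda\in\Par_n$ satisfy
\[
|\cB_\cP(\lambda)|\ge|\Par_n|\exp(-H-CD\log\log n).
\]
\end{lem}

\begin{proof}
Under $\PP$, each entry $b_{p,a}$ is a sum of independent variables bounded by $1$, and has variance $O(L/p)$. Its mean is $O(1)$, because $\EE\xi_x$ has sum zero and bounded total variation. By Bernstein's inequality, $|b_{p,a}|$ exceeds $\sqrt{L/p}\,\log n$ with probability at most $2e^{-c(\log n)^2}$. By Proposition~\ref{prop:model}, the charges of almost all $\lambda$ therefore lie in a set with at most
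\[
N=\prod_{p\in\cP}\left(3\sqrt{L/p}\,\log n\right)^{p-1}=\exp\big(H+O(D\log\log n)\big)
\]
elements. Those elements that are attained by fewer than $|\Par_n|/(N\log n)$ partitions account for at most $|\Par_n|/\log n$ partitions in all.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Since $s\ge e^4$, Propositions~\ref{prop:ideal} and~\ref{prop:det} give $\beta\le3\exp(-H+O(H/\sqrt{\log\ell}))$. By \eqref{divisible} and Proposition~\ref{prop:model}, every $\lambda\in\Par_n$ satisfies
\[
\frac{|\cB_\cP(\lambda)|}{|\Par_n|}\le\frac{\beta}{\PP(\mathcal E)}\ll n\exp\left(-H+O\left(\frac{H}{\sqrt{\log\log n}}\right)\right).
\]
As $H\asymp D\log n$ and $D\to\infty$, the right side is $e^{-(1+o(1))H}$. Lemma~\ref{lem:count} gives the reverse inequality for almost all $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
The sets $\cB_{\cP(Q)}(\lambda)$ shrink as $Q$ grows, so in each part we may take $Q$ equal to the stated bound.

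For (1), the prime number theorem gives
\[
H\sim\frac{Q^2}{4}=\left(1-\frac\epsilon2\right)^2\pi\sqrt{\frac{2n}{3}},
\]
whereas $\log|\Par_n|\sim\pi\sqrt{2n/3}$. The claim follows from Lemma~\ref{lem:count}.

For (2), we have $D\sim2\sqrt n\log n$. Call a partition \emph{short} if its first row and first column have length at most $\frac12\sqrt n\log n$. Erd\H{o}s and Lehner~\cite{EL} proved that for almost all partitions both lengths are asymptotic to $\frac{\sqrt6}{2\pi}\sqrt n\log n$, so almost all partitions are short. If $\lambda$ and $\nu$ are short, then $f_\lambda-f_\nu$ is a power of $z$ times a polynomial of degree less than $D$. By \eqref{divisible}, each intersection of blocks therefore contains at most one short partition. So the short partitions that are not alone in their intersection are no more numerous than the partitions that are not short, and these number $o(|\Par_n|)$.
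\end{proof}

\end{document}
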